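\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\pmp}{p{$.$}m{$.$}p{$.$}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Borel}{\mathcal{B}}
\newcommand{\sinv}{\mathscr{I}}
\newcommand{\salg}{\sigma \text{-}\mathrm{alg}}
\newcommand{\sH}{\mathrm{H}}
\newcommand{\sI}{\mathrm{I}}
\newcommand{\given}{\mathbin{|}}
\newcommand{\res}{\restriction}

\begin{document}

\title{Complete sections and upper bounds to Rokhlin entropy}
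\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Rokhlin entropy, random past, complete section, sub-additivity, weak containment}
\subjclass[2020]{37A35, 37A15}

\begin{abstract}
We give a short, self-contained proof of Seward's two upper bounds to the Rokhlin entropy of a free action of a countable group. The proof uses neither weak containment nor a generator theorem. It rests on two elementary constructions on a complete section of small measure. The same constructions yield Seward's inequality for weakly contained joinings and his formula for direct products, and they apply to non-free actions.
\end{abstract}
\maketitle

\section{Introduction} \label{sec:intro}

This paper concerns Rokhlin entropy, an invariant of probability-measure-preserving ({\pmp}) actions of countable groups. It was introduced by Seward \cite{S14} in the wake of Bowen's discovery of sofic entropy \cite{B10}. It dominates sofic entropy, and for free actions of amenable groups it equals Kolmogorov--Sinai entropy \cite{AS}. Since it is an infimum over all generating partitions, the basic problem in estimating it is to improve a given generator. Seward found two general ways of doing so in \cite{S16}. Our purpose is to derive them directly from the definition.

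Fix a {\pmp} action $G \acts (X, \mu)$ of a countable group. Denote the Borel sets by $\Borel(X)$, the invariant Borel sets by $\sinv_G$, and the invariant $\sigma$-algebra generated by $\cC \subseteq \Borel(X)$ by $\salg_G(\cC)$. Given an invariant sub-$\sigma$-algebra $\cF$, the \emph{outer Rokhlin entropy} of $\cC$ relative to $\cF$ is
$$h_\mu(\cC \given \cF) = \inf \Big\{ \sH(\beta \given \cF \vee \sinv_G) : \cC \subseteq \salg_G(\beta) \vee \cF \vee \sinv_G \Big\},$$
where $\beta$ ranges over countable partitions. The \emph{Rokhlin entropy} of the action relative to $\cF$ is $h_G(X, \mu \given \cF) = h_\mu(\Borel(X) \given \cF)$. A countable partition $\alpha$ is \emph{generating relative to $\cF$} if $\salg_G(\alpha) \vee \cF \vee \sinv_G = \Borel(X)$, and then $h_G(X, \mu \given \cF) = h_\mu(\alpha \given \cF)$. For $L \subseteq G$ put $\alpha^L = \bigvee_{t \in L} t^{-1} \cdot \alpha$. Finally, $\lambda$ is Lebesgue measure on $[0,1]$, and the \emph{past} determined by $y \in [0,1]^G$ is
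$$L_y = \{g \in G : y(g^{-1}) < y(1_G)\}.$$

The following are the two results which \cite{S16} singles out as its most important ones (Theorems 1.4 and 1.5 there).

\begin{thm}[Seward] \label{intro:int}
Suppose that a countably infinite group $G$ acts freely on $(X, \mu)$ preserving $\mu$, that $\cF$ is an invariant sub-$\sigma$-algebra, and that $\alpha$ is generating relative to $\cF$. If $\sH(\alpha \given \cF \vee \sinv_G)$ is finite, then
$$h_G(X, \mu \given \cF) \leq \int_{[0,1]^G} \sH(\alpha \given \alpha^{L_y} \vee \cF \vee \sinv_G) \ d\lambda^G(y).$$
\end{thm}

\begin{thm}[Seward] \label{intro:drop}
In the same setting, and without the finiteness assumption, every non-empty finite $T \subseteq G$ satisfies
$$h_G(X, \mu \given \cF) \leq \frac{1}{|T|} \cdot \sH(\alpha^T \given \cF \vee \sinv_G).$$
\end{thm}

For amenable groups the first bound is an equality, by a formula of Kieffer \cite{Ki}. Alpeev \cite{Al} used it to compute the Rokhlin entropy of a class of Gibbs measures over non-amenable groups.

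The only earlier proof of these theorems known to us is the original one. It adjoins $([0,1]^G, \lambda^G)$ to the action in order to obtain a random order, and most of its work lies in showing that this does not lower the relative entropy. That step uses a theory of weak containment for joinings, a version of the Ab\'{e}rt--Weiss theorem \cite{AW}, the theorem of Seward and Tucker-Drob on small free factors \cite{ST}, and a semicontinuity result. The argument also depends throughout on sub-additivity of Rokhlin entropy, which is deduced in \cite{S14,AS} from a generalization of Krieger's finite generator theorem.

We use none of these results. Our proof, in Sections \ref{sec:pre} through \ref{sec:bounds}, stays inside $X$ and has three steps. In the first two, $M$ is a set of small measure which meets almost every orbit.
\begin{enumerate}
\item Move the labels of a partition onto $M$, and at each point of $M$ record only the rank of the resulting list by conditional probability. This turns conditional entropy into unconditional entropy, and sub-additivity follows.
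\item Attach each point to a point of $M$ and color the resulting finite cells greedily. At almost no cost in entropy, this gives distinct colors to nearby points of an orbit.
\item Assign random times to the colors and reveal $\alpha$ in order of time. We bound the cost by an integral of information functions. This bound requires no independence between the times and $\alpha$, so Fubini's theorem finishes the proof.
\end{enumerate}

Several of the ideas involved are old. Concentrating a partition on a small set goes back to Rokhlin's generator theorem \cite{Ro}, and coding by rank is a standard device in information theory \cite{Wy,AO}. The sub-additivity obtained in (1) is the theorem of Seward \cite{S14} and Alpeev--Seward \cite{AS}, and (2) is a weak measure-theoretic substitute for \cite{ST}. Revealing a partition in stages is taken from \cite[Theorem 7.1]{S16}, and labeling color classes at random is taken from \cite{AW,TD}. Theorem \ref{intro:drop} comes from Theorem \ref{intro:int} by Kieffer's chain rule computation \cite{Ki} (see also \cite[Section 3]{AMR}). What we believe to be new are the short proofs of (1) and (2) and the averaging argument in (3).

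Although we do not need the results on joinings from which Seward deduced his bounds, they too follow quickly from (1) and (2). In Section \ref{sec:join} we recall the definitions and prove the next two statements, which are Lemma 1.1 and Theorem 1.2 of \cite{S16}. An action is \emph{aperiodic} if its finite orbits form a null set.

\begin{thm}[Seward] \label{intro:join}
Let $(X \times Y_i, \rho_i)$, $i = 1, 2$, be joinings with an aperiodic action $G \acts (X, \mu)$, and suppose that $\rho_1$ weakly contains $\rho_2$. Then every invariant sub-$\sigma$-algebra $\cF \subseteq \Borel(X)$ satisfies
$$h_G(X \times Y_1, \rho_1 \given \cF \vee \Borel(Y_1)) \leq h_G(X \times Y_2, \rho_2 \given \cF \vee \Borel(Y_2)).$$
\end{thm}

\begin{thm}[Seward] \label{intro:prod}
Suppose that $G$ is countably infinite, that $G \acts (X, \mu)$ is free, and that every free {\pmp} action of $G$ weakly contains $G \acts (Y, \nu)$. Then every invariant sub-$\sigma$-algebra $\cF \subseteq \Borel(X)$ satisfies
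$$h_G(X \times Y, \mu \times \nu \given \cF \vee \Borel(Y)) = h_G(X, \mu \given \cF).$$
\end{thm}

Seward also gave versions of Theorems \ref{intro:int} and \ref{intro:prod} for non-free actions. We recover these in Theorem \ref{thm:nonfree} and Corollary \ref{cor:nonfree}.

\section{Preliminaries} \label{sec:pre}

Probability spaces are standard, partitions are countable and Borel, logarithms are natural, and null sets are ignored. We write $\alpha(x)$ for the class of $\alpha$ containing $x$, and $\beta \leq \alpha$ when $\beta$ is coarser than $\alpha$. A countably-valued function is identified with its partition into level sets. For $E \subseteq X$ we let $\alpha \res E$ be the partition $\{A \cap E : A \in \alpha\} \cup \{X \setminus E\}$. The \emph{information function} and \emph{Shannon entropy} of $\alpha$ relative to a $\sigma$-algebra $\Sigma$ are
$$\sI(\alpha \given \Sigma)(x) = - \log \mu(\alpha(x) \given \Sigma)(x), \qquad \sH(\alpha \given \Sigma) = \int_X \sI(\alpha \given \Sigma) \ d\mu.$$

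We take for granted the chain rule and the monotonicity of Shannon entropy, along with the following textbook facts (see \cite{Do}). If $\Sigma_n$ increases to $\Sigma$ and $\sH(\alpha \given \Sigma_1) < \infty$, then $\sH(\alpha \given \Sigma_n)$ decreases to $\sH(\alpha \given \Sigma)$; we call this martingale convergence. If $\bigvee_n \alpha_n$ is countable modulo null sets, then $\sH(\bigvee_n \alpha_n \given \Sigma) \leq \sum_n \sH(\alpha_n \given \Sigma)$. The join is countable whenever $\sum_n \sH(\alpha_n) < \infty$, by Borel--Cantelli, because the largest class of $\alpha_n$ has measure at least $1 - \sH(\alpha_n)$.

It is clear from the definition that $h_\mu(\cC \given \cF)$ is increasing in $\cC$ and decreasing in $\cF$, that it is unchanged when $\cF$ is replaced by $\cF \vee \sinv_G$, and that $h_\mu(\alpha \given \cF) \leq \sH(\alpha \given \cF)$.

Our entropy estimates come from Gibbs' inequality, in the following form.

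\begin{lem} \label{lem:gibbs}
Let $E \in \Sigma$, and let $q_A : E \rightarrow [0,1]$, $A \in \alpha$, be $\Sigma$-measurable functions with $\sum_A q_A \leq 1$. Then
$$\sH(\alpha \res E \given \Sigma) = \int_E \sI(\alpha \given \Sigma) \ d\mu \leq \int_E - \log q_{\alpha(x)}(x) \ d\mu(x).$$
\end{lem}

\begin{proof}
Put $p_A = \mu(A \given \Sigma)$. The equality holds since $\mu(A \cap E \given \Sigma) = 1_E \cdot p_A$. After conditioning on $\Sigma$, the two integrands become $-\sum_A p_A \log p_A$ and $-\sum_A p_A \log q_A$. The first is at most the second by concavity of the logarithm.
\end{proof}

\begin{lem} \label{lem:sparse}
For each $\epsilon > 0$ there is $\delta > 0$ with the following property. If $f : X \rightarrow \{0, 1, 2, \ldots\}$ is Borel and $M = \{f \neq 0\}$ has measure less than $\delta$, then
$$\sH(f) \leq \epsilon + (1 + \epsilon) \int_M \log f \ d\mu.$$
\end{lem}

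\begin{proof}
Set $q_0 = e^{-\epsilon/2}$ and $q_k = a k^{-1-\epsilon}$ for $k \geq 1$, where $a = a(\epsilon) \in (0,1)$ makes the sum equal to $1$. Lemma \ref{lem:gibbs}, with $\Sigma$ trivial, gives
$$\sH(f) \leq \frac{\epsilon}{2} + \mu(M) \log \frac{1}{a} + (1 + \epsilon) \int_M \log f \ d\mu.$$
Choose $\delta$ so that $\delta \log(1/a) = \epsilon / 2$.
\end{proof}

\section{Complete sections and sub-additivity} \label{sec:add}

For the rest of the paper $G \acts (X, \mu)$ is an aperiodic {\pmp} action, and $\cF \subseteq \Borel(X)$ is an invariant sub-$\sigma$-algebra. We begin with the usual marker lemma (compare \cite[Lemma 6.7]{KM}).

\begin{lem} \label{lem:marker}
For each $\delta > 0$ there are a Borel set $M$ with $\mu(M) < \delta$ and a partition $\{X_g : g \in G\} \subseteq \salg_G(\{M\})$ of $X$ such that $X_{1_G} = M$ and $g \cdot X_g \subseteq M$ for all $g$. The map $\pi : X \rightarrow M$ which agrees with $g$ on $X_g$ satisfies
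\begin{equation} \label{eqn:cells}
\int_M |\pi^{-1}(m)| \ d\mu(m) = 1.
\end{equation}
\end{lem}

\begin{proof}
Regard $X$ as a Borel subset of $\{0,1\}^\N$. Put $x$ in $M_n$ if its prefix of length $n$ is the lexicographically least word of length $n$ that begins infinitely many points of $G \cdot x$. The sets $M_n$ decrease and meet every infinite orbit. Their intersection meets each orbit at most once, so it is null by aperiodicity. Let $M = M_n$ for a large $n$.

Enumerate $G$ starting with $1_G$, and put $x$ in $X_g$ if $g$ is the first element with $g \cdot x \in M$. Then $|\pi^{-1}(m)| = \sum_g 1_{g \cdot X_g}(m)$, and this has integral $\sum_g \mu(X_g) = 1$.
\end{proof}

We now carry out the first step described in the introduction.

\begin{prop} \label{prop:code}
Let $\Sigma$ be an invariant sub-$\sigma$-algebra, let $\sH(\alpha \given \Sigma) < \infty$, and let $\epsilon > 0$. Then there is a partition $\beta$ with
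$$\alpha \subseteq \salg_G(\beta) \vee \Sigma \qquad \text{and} \qquad \sH(\beta) \leq \epsilon + (1 + \epsilon) \cdot \sH(\alpha \given \Sigma).$$
\end{prop}

\begin{proof}
Take $\delta$ from Lemma \ref{lem:sparse}, apply Lemma \ref{lem:marker}, and set $\Sigma' = \Sigma \vee \salg_G(\{M\})$. Move $\alpha$ onto $M$ by defining
$$\gamma = \bigvee_{g \in G} g \cdot (\alpha \res X_g).$$
By (\ref{eqn:cells}), almost every point lies in only finitely many of the sets $g \cdot X_g$, so $\gamma$ is countable. It has $X \setminus M$ as a class, and $\alpha \subseteq \salg_G(\gamma)$. Since $\Sigma'$ is invariant and contains every $X_g$, the equality in Lemma \ref{lem:gibbs} gives
$$\sH(\gamma \given \Sigma') \leq \sum_{g \in G} \sH(\alpha \res X_g \given \Sigma') = \sH(\alpha \given \Sigma') \leq \sH(\alpha \given \Sigma).$$

For $C \in \gamma$ put $p_C = \mu(C \given \Sigma')$. At each point $x$, list the classes with $p_C(x) > 0$ in decreasing order of $p_C(x)$, breaking ties by a fixed enumeration of $\gamma$. Let $r_C(x) \geq 1$ be the position of $C$ in this list, and let $r_C(x) = \infty$ if $p_C(x) = 0$. Then $r_C$ is $\Sigma'$-measurable and $r_C \leq 1 / p_C$. Define $f(x) = r_{\gamma(x)}(x)$ for $x \in M$ and $f(x) = 0$ otherwise. This is finite almost everywhere, and
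$$\int_M \log f \ d\mu \leq \int_M \sI(\gamma \given \Sigma') \ d\mu \leq \sH(\alpha \given \Sigma).$$
So the partition $\beta$ into level sets of $f$ has the required entropy by Lemma \ref{lem:sparse}. Moreover $\salg_G(\beta) \vee \Sigma$ contains $M = \{f \neq 0\}$, hence $\Sigma'$, hence each set $C \cap M = \{f = r_C\}$. It therefore contains $\gamma$ and $\alpha$.
\end{proof}

\begin{cor}[\cite{S14,AS}] \label{cor:add}
For all $\cC, \cC_0, \cC_1, \ldots \subseteq \Borel(X)$ we have
\begin{enumerate}
\item[\rm (i)] $h_\mu(\cC \given \cF) = \inf \{ \sH(\beta) : \cC \subseteq \salg_G(\beta) \vee \cF \}$;
\item[\rm (ii)] $h_\mu(\bigcup_n \cC_n \given \cF) \leq \sum_n h_\mu(\cC_n \given \cF \vee \salg_G(\bigcup_{j < n} \cC_j))$.
\end{enumerate}
\end{cor}

\begin{proof}
(i). Proposition \ref{prop:code}, with $\Sigma = \cF \vee \sinv_G$, shows that $h_\mu(\cC \given \cF)$ is the infimum of $\sH(\beta)$ over those $\beta$ with $\cC \subseteq \salg_G(\beta) \vee \cF \vee \sinv_G$. It remains to generate $\sinv_G$ by a partition of arbitrarily small entropy. Let $A_1, A_2, \ldots$ be invariant sets generating $\sinv_G$. Choose sets $M_n$ which meet almost every orbit and are so small that $\sum_n \sH(1_{A_n \cap M_n}) < \epsilon$. As $A_n = G \cdot (A_n \cap M_n)$, the join of these two-set partitions will do.

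(ii). Assume the sum is finite. For each $n$ use (i) to choose a partition $\beta_n$ which attains the $n^{\text{th}}$ term to within $2^{-n} \epsilon$, and let $\beta = \bigvee_n \beta_n$. By induction $\salg_G(\beta) \vee \cF$ contains every $\cC_n$, and $\sH(\beta) \leq \sum_n \sH(\beta_n)$.
\end{proof}

In particular, every partition $\xi$ satisfies
\begin{equation} \label{eqn:pay}
h_\mu(\cC \given \cF) \leq \sH(\xi) + h_\mu(\cC \given \cF \vee \salg_G(\xi)).
\end{equation}

\section{Colorings of small entropy} \label{sec:color}

For the second step we need the familiar greedy coloring of a Borel graph \cite{KST}.

\begin{lem} \label{lem:greedy}
Consider a Borel action of $G$ and a locally finite Borel graph whose edges lie within orbits. There is a Borel function $\kappa$ from the vertices to $\{1, 2, \ldots\}$ which takes distinct values at adjacent vertices and satisfies $\kappa \leq \deg + 1$.
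\end{lem}

\begin{proof}
Regard the vertices as points of $\{0,1\}^\N$, and tag each with its shortest prefix that is not a prefix of any neighbor. Adjacent vertices get different tags, and there are countably many tags. Treat the tags one at a time, giving each vertex with the current tag the least positive integer not yet given to a neighbor.
\end{proof}

\begin{prop} \label{prop:color}
For each non-empty finite $T \subseteq G$ there are partitions $\xi$ of arbitrarily small entropy which admit a countably-valued $\salg_G(\xi)$-measurable function $c$ that is injective on $T \cdot x$ for almost every $x$.
\end{prop}

\begin{proof}
Put $S = T T^{-1}$ and apply Lemma \ref{lem:marker} with a small $\delta$. Join distinct points $m, m' \in M$ by an edge if $m' \in \pi(S \cdot \pi^{-1}(m))$. Since $S$ is symmetric and contains $1_G$, this defines a graph with $\deg(m) + 1 \leq |S| \cdot |\pi^{-1}(m)|$. By (\ref{eqn:cells}) it is locally finite off an invariant null set, and the coloring $\kappa$ of Lemma \ref{lem:greedy} satisfies $\int_M \kappa \, d\mu \leq |S|$. By Cauchy--Schwarz,
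$$\int_M \log \kappa \ d\mu \leq \int_M \sqrt{\kappa} \ d\mu \leq \sqrt{\delta |S|}.$$
Extend $\kappa$ by $0$ outside $M$ and let $\xi$ be its partition into level sets. By Lemma \ref{lem:sparse}, $\sH(\xi)$ tends to $0$ with $\delta$.

For $x \in X_g$ define $c(x) = (g, \kappa(g \cdot x))$. This is $\salg_G(\xi)$-measurable because $M = \{\kappa \neq 0\}$. Suppose that $u, v \in T \cdot x$ and $c(u) = c(v)$. Then $u$ and $v$ lie in the same $X_g$. As $v \in S \cdot u$, the points $\pi(u) = g \cdot u$ and $\pi(v) = g \cdot v$ are equal or adjacent. They have the same value of $\kappa$, so they are equal, and thus $u = v$.
\end{proof}

Such a coloring lets us imitate a Bernoulli shift inside $X$. Let $G$ act on $[0,1]^G$ by $(g \cdot y)(t) = y(g^{-1} t)$. For a subgroup $\Lambda \leq G$, let $\lambda^{\Lambda \backslash G}$ be the law of a random $y \in [0,1]^G$ which is constant on each coset $\Lambda g$ and takes independent uniform values on distinct cosets. Write $\lambda_x$ for $\lambda^{\Stab(x) \backslash G}$. For a free action, $\lambda_x$ is simply $\lambda^G$.

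Given $T$, $\xi$, and $c$ as in Proposition \ref{prop:color}, assign independent uniform numbers $\omega(j) \in [0,1]$ to the values $j$ of $c$, and define
$$\phi_\omega : X \rightarrow [0,1]^G, \qquad \phi_\omega(x)(g) = \omega(c(g^{-1} \cdot x)).$$
Each $\phi_\omega$ is equivariant and $\salg_G(\xi)$-measurable.

\begin{cor} \label{cor:law}
For almost every fixed $x$, the law of the random point $\phi_\omega(x)$ and the measure $\lambda_x$ have the same marginal on the coordinates in $T^{-1}$.
\end{cor}

\begin{proof}
For $s, t \in T$ we have $c(s \cdot x) = c(t \cdot x)$ exactly when $s \cdot x = t \cdot x$, that is, when $\Stab(x) s^{-1} = \Stab(x) t^{-1}$.
\end{proof}

\section{Random pasts and the upper bounds} \label{sec:bounds}

Fix a partition $\alpha$. For finite $L \subseteq G$ write
$$J(L, x) = \sI(\alpha \given \alpha^L \vee \cF)(x).$$
The next lemma bounds the cost of revealing $\alpha$ in stages. Note that the stages may be correlated with $\alpha$ in any way.

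\begin{lem} \label{lem:reveal}
Let $\Sigma \supseteq \cF$ be an invariant sub-$\sigma$-algebra, let $\tau : X \rightarrow \{0, \ldots, n\}$ be $\Sigma$-measurable, and let $T \subseteq G$ be finite. Put $L(x) = \{t \in T : \tau(t \cdot x) < \tau(x)\}$. Then
$$h_\mu(\alpha \given \Sigma) \leq \int_X J(L(x), x) \ d\mu(x).$$
\end{lem}

\begin{proof}
Set $E_i = \{\tau = i\}$ and $\Sigma_i = \Sigma \vee \bigvee_{j < i} \salg_G(\alpha \res E_j)$. For $L \subseteq T$ the set $E = \{x \in E_i : L(x) = L\}$ belongs to $\Sigma$. If $t \in L$ and $A \in \alpha$, then
$$E \cap t^{-1} \cdot A = E \cap t^{-1} \cdot (A \cap \{\tau < i\}) \in \Sigma_i.$$
So the restrictions to $E$ of the functions $q_A = \mu(A \given \alpha^L \vee \cF)$ are $\Sigma_i$-measurable. Lemma \ref{lem:gibbs} gives $\int_E \sI(\alpha \given \Sigma_i) \, d\mu \leq \int_E J(L, x) \, d\mu(x)$. Summing over $L$, and then using Corollary \ref{cor:add}.(ii), we obtain
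\begin{equation*}
h_\mu(\alpha \given \Sigma) \leq \sum_{i=0}^n \sH(\alpha \res E_i \given \Sigma_i) \leq \sum_{i=0}^n \int_{E_i} J(L(x), x) \ d\mu(x). \qedhere
\end{equation*}
\end{proof}

Choose finite sets $T_k \ni 1_G$ which increase to $G$, and approximate the past by
$$L_y^k = \big\{ t \in T_k : \lfloor 2^k y(t^{-1}) \rfloor < \lfloor 2^k y(1_G) \rfloor \big\}.$$
For every $y$ these sets increase to $L_y$.

\begin{lem} \label{lem:average}
For every $k$ we have
$$h_\mu(\alpha \given \cF) \leq \int_X \int_{[0,1]^G} J(L_y^k, x) \ d\lambda_x(y) \ d\mu(x).$$
\end{lem}

\begin{proof}
Apply Proposition \ref{prop:color} to $T_k$, with $\sH(\xi) < \epsilon$. For fixed $\omega$, use Lemma \ref{lem:reveal} with $T = T_k$, $\Sigma = \cF \vee \salg_G(\xi)$, and $\tau(x) = \lfloor 2^k \omega(c(x)) \rfloor$. Here $L(x) = L_{\phi_\omega(x)}^k$, so by (\ref{eqn:pay})
$$h_\mu(\alpha \given \cF) \leq \epsilon + \int_X J(L_{\phi_\omega(x)}^k, x) \ d\mu(x).$$
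Average over $\omega$, exchange the order of integration, and apply Corollary \ref{cor:law}. Then let $\epsilon$ tend to $0$.
\end{proof}

We can now prove the main theorem. Applied with $\cF \vee \sinv_G$ in place of $\cF$, it gives Theorems \ref{intro:int} and \ref{intro:drop}; the latter is trivial when $\sH(\alpha \given \cF \vee \sinv_G) = \infty$.

\begin{thm} \label{thm:main}
If the action is free and $\sH(\alpha \given \cF) < \infty$, then for every non-empty finite $T \subseteq G$
$$h_\mu(\alpha \given \cF) \leq \int_{[0,1]^G} \sH(\alpha \given \alpha^{L_y} \vee \cF) \ d\lambda^G(y) \leq \frac{1}{|T|} \cdot \sH(\alpha^T \given \cF).$$
\end{thm}

\begin{proof}
Since $\lambda_x = \lambda^G$, the bound in Lemma \ref{lem:average} equals $\int \sH(\alpha \given \alpha^{L_y^k} \vee \cF) \, d\lambda^G(y)$. The integrand is at most $\sH(\alpha \given \cF)$, and it decreases to $\sH(\alpha \given \alpha^{L_y} \vee \cF)$ by martingale convergence. This proves the first inequality.

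For almost every $y$ we obtain a total order on $G$ by declaring $s \prec t$ when $y(s^{-1}) < y(t^{-1})$. The set of predecessors of $t$ is $L_{t \cdot y} \, t$. Expanding $\sH(\alpha^T \given \cF)$ by the chain rule in this order gives
$$\sH(\alpha^T \given \cF) = \sum_{t \in T} \sH(t^{-1} \cdot \alpha \given \alpha^{T \cap L_{t \cdot y} t} \vee \cF) \geq \sum_{t \in T} \sH(\alpha \given \alpha^{L_{t \cdot y}} \vee \cF).$$
Integrating against the invariant measure $\lambda^G$ proves the second inequality.
\end{proof}

The same lemma handles non-free actions. Let $\theta = \Stab_*(\mu)$ be the \emph{stabilizer type} of the action, and let $\mu = \int \mu_\Lambda \, d\theta(\Lambda)$ be the disintegration over the stabilizer map. The following is \cite[Corollary 7.3]{S16}.

\begin{thm} \label{thm:nonfree}
If $\cF$ is countably generated and $\sH(\alpha \given \cF) < \infty$, then
$$h_\mu(\alpha \given \cF) \leq \iint \sH_{\mu_\Lambda}(\alpha \given \alpha^{L_y} \vee \cF) \ d\lambda^{\Lambda \backslash G}(y) \ d\theta(\Lambda).$$
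\end{thm}

\begin{proof}
Let $\cS$ be the $\sigma$-algebra pulled back by $\Stab$. It is invariant and is generated by the sets $\{x : g \cdot x = x\}$. Each of these has outer Rokhlin entropy $0$, because it equals $\{x : c(g \cdot x) = c(x)\}$ for the colorings which Proposition \ref{prop:color} provides for $T = \{1_G, g\}$. Hence $h_\mu(\alpha \given \cF) \leq h_\mu(\alpha \given \cF \vee \cS)$ by Corollary \ref{cor:add}.(ii).

Apply Lemma \ref{lem:average} to $\cF \vee \cS$. For finite $L$ the $\sigma$-algebra $\alpha^L \vee \cF$ is countably generated, so for almost every $\Lambda$ the function $\sI_\mu(\alpha \given \alpha^L \vee \cF \vee \cS)$ agrees $\mu_\Lambda$-almost everywhere with $\sI_{\mu_\Lambda}(\alpha \given \alpha^L \vee \cF)$. We thus obtain the desired inequality with $L_y^k$ in place of $L_y$. The integrands are dominated by $\sH_{\mu_\Lambda}(\alpha \given \cF)$, which has integral $\sH(\alpha \given \cF \vee \cS) < \infty$. Let $k \rightarrow \infty$ as before.
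\end{proof}

\section{Joinings and direct products} \label{sec:join}

A \emph{joining} with $G \acts (X, \mu)$ consists of a Borel action $G \acts Y$ and an invariant probability measure $\rho$ on $X \times Y$ which projects to $\mu$. We view subsets of $X$ and of $Y$ as subsets of $X \times Y$. Following \cite{S16}, a joining $(X \times Y_1, \rho_1)$ \emph{weakly contains} $(X \times Y_2, \rho_2)$ if, given finite partitions $\cQ$ of $X$ and $\zeta_2$ of $Y_2$ and a finite $T \subseteq G$, there are partitions $\zeta_1$ of $Y_1$, labeled like $\zeta_2$, for which the $\rho_1$-distribution of $\cQ \vee \zeta_1^T$ is arbitrarily close to the $\rho_2$-distribution of $\cQ \vee \zeta_2^T$. Omitting $X$ gives Kechris's weak containment of actions \cite{Ke}.

We first express relative entropy through finite data. This plays the role of the more elaborate formula used in \cite[Lemma 6.2]{S16}.

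\begin{lem} \label{lem:finite}
Let $(X \times Y, \rho)$ be a joining, let $\cA$ be an algebra generating $\Borel(Y)$, and let $\cP$ be a finite partition of $X$. Then $h_\rho(\cP \given \cF \vee \Borel(Y))$ is the infimum of
$$\Phi(\rho) = \sH_\rho(\beta) + \sH_\rho(\cP \given \beta^T \vee \chi \vee \zeta)$$
over finite sets $T \ni 1_G$ and finite partitions $\alpha \subseteq \Borel(X)$, $\chi \subseteq \cF$, $\zeta \subseteq \cA$, and $\beta \leq \alpha \vee \zeta$.
\end{lem}

\begin{proof}
Write $h = h_\rho(\cP \given \cF \vee \Borel(Y))$. We have $h \leq \Phi(\rho)$ by (\ref{eqn:pay}). Conversely, Corollary \ref{cor:add}.(i) gives $\beta_0$ with $\sH_\rho(\beta_0) < h + \epsilon$ and $\cP \subseteq \salg_G(\beta_0) \vee \cF \vee \Borel(Y)$. By martingale convergence there are $T$, $\chi$, $\zeta$, and a finite $\beta \leq \beta_0$ with $\Phi(\rho) < h + 2\epsilon$. This inequality survives when the classes of $\beta$ are changed on sets of sufficiently small measure. So we may take them to be finite unions of rectangles $A \times D$ with $D \in \cA$. Refining $\zeta$, which does not increase $\Phi(\rho)$, we get $\beta \leq \alpha \vee \zeta$ for a suitable $\alpha$.
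\end{proof}

For fixed data, $\Phi(\rho)$ depends only on the $\rho$-distribution of
\begin{equation} \label{eqn:window}
(\cP \vee \chi \vee \alpha^T) \vee \zeta^T.
\end{equation}
It is a continuous and concave function of this distribution, since conditional entropy is continuous and concave in the joint law. Continuity will give Theorem \ref{intro:join}, and concavity will give Theorem \ref{intro:prod}. The next lemma, which replaces the inverse limit formula of \cite{AS}, reduces both to finite partitions. Call $\cC$ \emph{admissible} if $\cC = \Borel(X)$ or $\cC$ is a partition of $X$ with $\sH(\cC \given \cF) < \infty$.

\begin{lem} \label{lem:reduce}
Let $(X \times Y_i, \rho_i)$, $i = 1, 2$, be joinings. If
\begin{equation} \label{eqn:compare}
h_{\rho_1}(\cC \given \cF \vee \Borel(Y_1)) \leq h_{\rho_2}(\cC \given \cF \vee \Borel(Y_2))
\end{equation}
holds for all invariant $\cF \subseteq \Borel(X)$ and all finite partitions $\cC$ of $X$, then it holds for all invariant $\cF$ and all admissible $\cC$.
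\end{lem}

\begin{proof}
Denote the right-hand side by $h$, and assume that it is finite. Choose increasing finite partitions $\cP_n$ which generate the same $\sigma$-algebra as $\cC$. If $\cC$ is a partition, then by Corollary \ref{cor:add}.(ii) the left-hand side is at most $h + \sH(\cC \given \cP_n \vee \cF)$, which tends to $h$.

Now let $\cC = \Borel(X)$. By Corollary \ref{cor:add}.(i) there is a partition $\beta$ of $X \times Y_2$ with finite entropy and $\Borel(X) \subseteq \salg_G(\beta) \vee \cF \vee \Borel(Y_2)$. The numbers $\epsilon_n = \sH_{\rho_2}(\beta \given \cP_n \vee \Borel(Y_2))$ tend to $0$, so after passing to a subsequence we have $\sum_n \epsilon_n < \epsilon$. With $\cF_n = \cF \vee \salg_G(\cP_n)$, the hypothesis gives
$$h_{\rho_1}(\cP_{n+1} \given \cF_n \vee \Borel(Y_1)) \leq h_{\rho_2}(\cP_{n+1} \given \cF_n \vee \Borel(Y_2)) \leq \epsilon_n.$$
It also gives $h_{\rho_1}(\cP_1 \given \cF \vee \Borel(Y_1)) \leq h$. By Corollary \ref{cor:add}.(ii) the left-hand side of (\ref{eqn:compare}) is at most $h + \epsilon$.
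\end{proof}

Theorem \ref{intro:join} is the case $\cC = \Borel(X)$ of the following.

\begin{thm} \label{thm:join}
If $\rho_1$ weakly contains $\rho_2$, then (\ref{eqn:compare}) holds for all admissible $\cC$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:reduce} we may assume that $\cC = \cP$ is a finite partition. Fix data for $\rho_2$ as in Lemma \ref{lem:finite}. Weak containment lets us replace $\zeta$ by a partition of $Y_1$ while changing the distribution of (\ref{eqn:window}) as little as we wish. Form $\beta$ from $\alpha$ and the new $\zeta$ by the same rule as before. Then $\Phi$ also changes as little as we wish, and Lemma \ref{lem:finite} completes the proof.
\end{proof}

Put $Z = [0,1]^G$, and let $\tilde{\mu} = \int \delta_x \times \lambda_x \, d\mu(x)$. This is a joining on $X \times Z$, equal to $\mu \times \lambda^G$ when the action is free.

\begin{thm} \label{thm:bern}
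Every admissible $\cC$ satisfies $h_\mu(\cC \given \cF) = h_{\tilde{\mu}}(\cC \given \cF \vee \Borel(Z))$.
\end{thm}

\begin{proof}
The inequality $\geq$ holds for every joining, by definition. For the converse, Lemma \ref{lem:reduce} with $Y_1$ a point lets us assume that $\cC = \cP$ is a finite partition. Fix data as in Lemma \ref{lem:finite}, with $\cA$ the algebra of Borel sets depending on finitely many coordinates. Choose a non-empty finite $W \subseteq G$ such that $\zeta^T$ depends only on the coordinates in $W^{-1}$. Apply Proposition \ref{prop:color} to $W$, with $\sH(\xi) < \epsilon$, and consider the joinings $\rho_\omega = (\id \times \phi_\omega)_*(\mu)$.

By Corollary \ref{cor:law}, the $\tilde{\mu}$-distribution of (\ref{eqn:window}) is the average of its $\rho_\omega$-distributions. By concavity, some $\omega$ has $\Phi(\rho_\omega) \leq \Phi(\tilde{\mu})$. The action on $(X \times Z, \rho_\omega)$ is a copy of $G \acts (X, \mu)$ in which $\Borel(Z) \subseteq \salg_G(\xi)$. Hence (\ref{eqn:pay}) and Lemma \ref{lem:finite} give
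$$h_\mu(\cP \given \cF) \leq \epsilon + h_{\rho_\omega}(\cP \given \cF \vee \Borel(Z)) \leq \epsilon + \Phi(\tilde{\mu}).$$
Take the infimum over $\epsilon$ and the data.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:prod}]
The free action $G \acts (Z, \lambda^G)$ weakly contains $G \acts (Y, \nu)$. Distributions under a product measure factor, so $\tilde{\mu} = \mu \times \lambda^G$ weakly contains $\rho = \mu \times \nu$. Theorems \ref{thm:bern} and \ref{thm:join} now give, for all admissible $\cC$,
\begin{equation} \label{eqn:chain}
h_\mu(\cC \given \cF) = h_{\tilde{\mu}}(\cC \given \cF \vee \Borel(Z)) \leq h_\rho(\cC \given \cF \vee \Borel(Y)) \leq h_\mu(\cC \given \cF).
\end{equation}
Take $\cC = \Borel(X)$.
\end{proof}

We end with the non-free version, \cite[Theorem 6.5]{S16}. If $G \acts (Y, \nu)$ also has stabilizer type $\theta$, put $\mu \times_\theta \nu = \int \mu_\Lambda \times \nu_\Lambda \, d\theta(\Lambda)$. The one additional point is that weak containment respects stabilizers, and here we follow the argument of \cite{TD} and \cite[Section 4]{S16}.

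\begin{cor} \label{cor:nonfree}
Suppose that $G \acts (Y, \nu)$ has stabilizer type $\theta$ and that every {\pmp} action of this type weakly contains it. Then every admissible $\cC$ satisfies
$$h_{\mu \times_\theta \nu}(\cC \given \cF \vee \Borel(Y)) = h_\mu(\cC \given \cF).$$
\end{cor}

\begin{proof}
Set $\eta = \int \lambda^{\Lambda \backslash G} \, d\theta(\Lambda)$. Since $\lambda^{\Lambda \backslash G}$-almost every point has stabilizer $\Lambda$, the action $G \acts (Z, \eta)$ has type $\theta$ and $\tilde{\mu} = \mu \times_\theta \eta$. In view of (\ref{eqn:chain}), it suffices to show that $\mu \times_\theta \eta$ weakly contains $\mu \times_\theta \nu$.

Fix finite partitions $\cQ$ of $X$ and $\zeta$ of $Y$ and a finite $T \subseteq G$. We have $(\mu \times_\theta \nu)(Q \times D) = \int_D \mu_{\Stab(y)}(Q) \, d\nu(y)$, and likewise for $\eta$. The functions $\Lambda \mapsto \mu_\Lambda(Q)$, $Q \in \cQ$, can be approximated in $L^1(\theta)$ by functions of $\Lambda \cap W$ with $W \subseteq G$ finite. So for each finite $W$ we need partitions $\zeta'$ of $Z$ for which the joint law of $(\zeta')^T$ and $\Stab \cap W$ approximates that of $\zeta^T$ and $\Stab \cap W$.

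We may enlarge $T$ to contain $W \cup \{1_G\}$. By Lemma \ref{lem:greedy} we may also refine $\zeta$, keeping it finite, so that for $w \in W$ we have $\zeta(w \cdot y) = \zeta(y)$ exactly when $w \cdot y = y$. Choose $\zeta'$ so that the distributions of $(\zeta')^T$ and $\zeta^T$ are within $\delta$ in $\ell^1$-norm. For $w \in W$, the set $\{z : \zeta'(w \cdot z) = \zeta'(z)\}$ contains the fixed points of $w$. It exceeds them in measure by at most $\delta$, since the fixed sets of $w$ in $Y$ and $Z$ have equal measure. Thus, off a set of measure $|W| \delta$, we can read $\Stab \cap W$ from $(\zeta')^T$ by the same rule as from $\zeta^T$. Let $\delta$ tend to $0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW}
M. Ab\'{e}rt and B. Weiss,
\textit{Bernoulli actions are weakly contained in any free action}, Ergodic Theory Dynam. Systems 33 (2013), 323--333.

\bibitem{AO}
N. Alon and A. Orlitsky,
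\textit{A lower bound on the expected length of one-to-one codes}, IEEE Trans. Inform. Theory 40 (1994), 1670--1672.

\bibitem{Al}
A. Alpeev,
\textit{Random ordering formula for sofic and Rokhlin entropy of Gibbs measures}, arXiv:1705.08559.

\bibitem{AMR}
A. Alpeev, T. Meyerovitch, and S. Ryu,
\textit{Predictability, topological entropy and invariant random orders}, arXiv:1812.10833.

\bibitem{AS}
A. Alpeev and B. Seward,
\textit{Krieger's finite generator theorem for actions of countable groups III}, arXiv:1705.09707.

\bibitem{B10}
L. Bowen,
\textit{Measure conjugacy invariants for actions of countable sofic groups}, J. Amer. Math. Soc. 23 (2010), 217--245.

\bibitem{Do}
T. Downarowicz,
Entropy in Dynamical Systems. Cambridge University Press, 2011.

\bibitem{Ke}
A. Kechris,
\textit{Weak containment in the space of actions of a free group}, Israel J. Math. 189 (2012), 461--507.

\bibitem{KM}
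A. Kechris and B. Miller,
Topics in Orbit Equivalence. Lecture Notes in Mathematics 1852, Springer, 2004.

\bibitem{KST}
A. Kechris, S. Solecki, and S. Todorcevic,
\textit{Borel chromatic numbers}, Adv. Math. 141 (1999), 1--44.

\bibitem{Ki}
J. C. Kieffer,
\textit{A generalized Shannon--McMillan theorem for the action of an amenable group on a probability space}, Ann. Probab. 3 (1975), 1031--1037.

\bibitem{Ro}
V. A. Rokhlin,
\textit{Lectures on the entropy theory of transformations with invariant measure}, Uspehi Mat. Nauk 22 (1967), no. 5, 3--56.

\bibitem{S14}
B. Seward,
\textit{Krieger's finite generator theorem for actions of countable groups I}, arXiv:1405.3604.

\bibitem{S16}
B. Seward,
\textit{Weak containment and Rokhlin entropy}, arXiv:1602.06680.

\bibitem{ST}
B. Seward and R. D. Tucker-Drob,
\textit{Borel structurability on the $2$-shift of a countable group}, arXiv:1402.4184.

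\bibitem{TD}
R. D. Tucker-Drob,
\textit{Weak equivalence and non-classifiability of measure preserving actions}, arXiv:1202.3101.

\bibitem{Wy}
A. D. Wyner,
\textit{An upper bound on the entropy series}, Information and Control 20 (1972), 176--181.

\end{thebibliography}

\end{document}
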